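\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathscr L}
\newcommand{\sU}{\mathscr U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\nA}{\mathsf A}
\newcommand{\nB}{\mathsf B}
\newcommand{\nC}{\mathsf C}
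\newcommand{\nP}{\mathsf P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Longest convex chains with rough densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $n$ i.i.d.\ points in a triangle, and let $\sL_n$ be the largest number of them that form a convex chain between two given vertices. Bates and Sen proved that $\sL_n/n^{1/3}$ converges to a variational constant when the density is continuous. We determine how much regularity this law needs. It holds for every density of bounded variation and every density in $W^{s,q}$ with $sq>1$, bounded or not. It fails in general: there is no limit for a density that is bounded above and below and lies in $W^{s,1/s}$ for all $s<1$. We also characterize the sets on which a bounded density may be arbitrarily discontinuous, and the probability measures for which $\sL_n=O(n^{1/3})$. Finally, we obtain the upper tail of $\sL_n$ and the conditional limit curves at all lengths from $n^{1/3}$ to $n$.
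\end{abstract}

\maketitle

\section{Introduction}

Let $\cT=\{(x,y):0\le y\le x\le1\}$. A finite subset of the interior of $\cT$ is a \emph{convex chain} if the polygonal path that joins $(0,0)$ to $(1,1)$ through its points, from left to right, has strictly increasing slopes. Write $\sL_n$ for the largest size of a convex chain among $n$ independent samples from a probability density $\fp$ on $\cT$. The samples for different $n$ may be coupled in any way.

For uniform samples, Ambrus and B\'ar\'any \cite[Theorem~1.1]{AB} showed that $\E\sL_n/n^{1/3}$ tends to a constant $\alpha\in(0,\infty)$. Bates and Sen \cite[Theorem~1.1]{BS} proved that for every continuous $\fp$,
\begin{equation}\label{BSlaw}
\frac{\sL_n}{n^{1/3}}\to\frac\alpha2\sup_{f\in\cF}J_\fp(f),\qquad\text{where}\quad J_\fp(f):=\int_0^1\big[f''(x)\,\fp(x,f(x))\big]^{1/3}\dd x .
\end{equation}
Here $\cF$ is the set of continuous convex $f\colon[0,1]\to[0,1]$ with $f(0)=0$, and $f''$ is the pointwise second derivative, which exists almost everywhere.

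This paper asks whether continuity can be dropped. We show that it cannot be dropped altogether, that it can be weakened a great deal, and where the threshold lies.

\subsection{Definitions and assumptions}
Densities are Borel functions, extended by zero outside $\cT$. We write $|\cdot|$ for Lebesgue measure and set $0\cdot\infty=0$. Altering $\fp$ on one curve can change the supremum in \eqref{BSlaw} without changing the model. We therefore put
\[
J_\star=J_\star(\fp):=\inf_{\fq}\ \sup_{f\in\cF}J_\fq(f),
\]
where $\fq$ runs over the \emph{versions} of $\fp$, that is, the Borel functions $\fq\ge0$ equal to $\fp$ almost everywhere. Under our assumptions $J_\star$ can be computed from
\[
\bar\fp(x,y):=\lim_{\delta\searrow0}\ \esssup_{|h|<\delta}\fp(x,y+h),\qquad \bar J:=J_{\bar\fp}.
\]
Along a jump, $\bar\fp$ takes the larger of the two values. If $\fp$ is continuous, then $\bar J=J_\fp$.

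Call a Borel set $E$ \emph{negligible} if $J_{\one_E}(f)=0$ for all $f\in\cF$. In other words, $E$ has zero affine length on every such graph. Examples are lines, graphs of concave functions, sets lying over a null set of the $x$-axis, and countable unions of these. Our first assumption is:
\begin{equation}\label{H1}\tag{H1}
\parbox{0.82\textwidth}{for all $(x,y)$ outside a negligible set, $\fp(x,y+h)$ has essential limits in $[0,\infty]$ as $h\searrow0$ and as $h\nearrow0$.}
\end{equation}
Nothing is required in the variable $x$.

The second assumption restricts the large values of $\fp$. A \emph{cell} is an open triangle with vertices $\nA,\nC,\nB$ such that $x_\nA<x_\nC\le x_\nB$ and $\nC$ lies below the line $\nA\nB$. The slopes of $\nA\nC$ and $\nC\nB$ are its \emph{entry} and \emph{exit} slopes. Cells $\triangle_1,\dots,\triangle_N$ form a \emph{string} if the path
\[
(0,0),\ \nA_1,\nC_1,\nB_1,\ \dots,\ \nA_N,\nC_N,\nB_N,\ (1,1)
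\]
is nondecreasing in both coordinates and has nondecreasing slopes, edges of length zero being ignored. For a finite measure $\nu$ on $\cT$ and $\gamma\in(0,1]$, define
\begin{gather*}
\Lambda_t(\nu):=\max\{N:\text{some string has $N$ cells, each of $\nu$-mass at least $1/t$}\},\\
\|\nu\|_\gamma:=\limsup_{t\to\infty}t^{-\gamma}\Lambda_t(\nu),\qquad \|\nu\|:=\|\nu\|_{1/3}.
\end{gather*}
We identify nonnegative integrable functions with measures, and assume
\begin{equation}\label{H2}\tag{H2}
\lim_{K\to\infty}\|(\fp-K)^+\|=0 .
\end{equation}
Every bounded density satisfies \eqref{H2}. By Lemma~\ref{lem_envelope}, so does every density with
\begin{equation}\label{envelopes}
\int_0^1\esssup_y\fp(x,y)\dd x+\int_0^1\esssup_x\fp(x,y)\dd y<\infty,
\end{equation}
and every density with $\fp(z)\le C|z-z_0|^{-\beta}$ for some point $z_0$ and some $\beta<2$.

\subsection{Main results}

\begin{theorem}[Growth rate for rough densities]\label{thm_lln}\leavevmode
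\begin{enumerate}
\item For every density, $\liminf_n\sL_n/n^{1/3}\ge\frac\alpha2J_\star$ almost surely.
\item Assume \eqref{H1} and \eqref{H2}. Then $J_\star=\max_{\cF}\bar J\in(0,\infty)$, and
\begin{equation}\label{law}
\lim_{n\to\infty}\frac{\sL_n}{n^{1/3}}=\frac\alpha2J_\star\quad\text{almost surely and in $L^r$ for all $r\in[1,\infty)$.}
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) contains \eqref{BSlaw}. In view of part (a), one might expect \eqref{law} for all densities, or at least for all bounded ones. This is false, and neither assumption can be omitted.

\begin{theorem}[Densities with no limit]\label{thm_counter}\leavevmode
\begin{enumerate}
\item Let $E\subset\cT$ be a Borel set that is not negligible, and let $A>1$. There is a density that is bounded above and below by positive constants on $\cT$, is continuous at every point of $\cT\setminus E$, belongs to $W^{s,q}$ whenever $0<s<1\le q\le1/s$, and satisfies
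\[
\limsup_{n\to\infty}\frac{\sL_n}{n^{1/3}}>A\,\liminf_{n\to\infty}\frac{\sL_n}{n^{1/3}}\quad\text{almost surely.}
\]
\item There is a density satisfying \eqref{H1} for which, almost surely, this $\liminf$ is finite and this $\limsup$ is infinite.
\end{enumerate}
\end{theorem}

Function spaces are taken on the interior of $\cT$. Recall that for $s<1$, the space $W^{s,q}$ consists of the $u\in L^q$ with $\iint|u(z)-u(z')|^q|z-z'|^{-2-sq}\dd z\dd z'<\infty$. The two theorems match in the following sense.

\begin{corollary}[Sharp regularity thresholds]\label{cor_sharp}\leavevmode
\begin{enumerate}
\item The law \eqref{law} holds for every density of bounded variation.
\item Let $0<s<1\le q<\infty$. Then \eqref{law} holds for every density in $W^{s,q}$ if and only if $sq>1$.
\item Let $E\subset\cT$ be Borel. Then \eqref{law} holds for every bounded density that is continuous at all points of $\cT\setminus E$ if and only if $E$ is negligible.
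\end{enumerate}
\end{corollary}

Up to a constant factor, the growth of $\sL_n$ can be described with no assumption, even for singular distributions.

\begin{theorem}[Order of growth for arbitrary measures]\label{thm_order}
Let the samples have any law $\nu$ on the interior of $\cT$. For every $\gamma\in(0,1]$,
\[
\tfrac12\|\nu\|_\gamma\le\limsup_{n\to\infty}\frac{\sL_n}{n^\gamma}\le22\,\|\nu\|_\gamma\quad\text{almost surely.}
\]
\end{theorem}

So $\sL_n=O(n^{1/3})$ exactly when $\|\nu\|<\infty$. Assumption \eqref{H2} says exactly that the part of $\fp$ above a high level supports only chains whose length is a small multiple of $n^{1/3}$.

The last two theorems are new even for continuous densities.

\begin{theorem}[Upper tails]\label{thm_tail}
There is a convex function $\cI\colon(0,\infty)\to[0,\infty)$, vanishing exactly on $(0,\alpha]$, such that the following hold for every density satisfying \eqref{H1} and \eqref{H2}.
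\begin{enumerate}
\item For every $x>0$, $\ \displaystyle\lim_{n\to\infty}n^{-1/3}\log\P(\sL_n\ge xn^{1/3})=-\frac{J_\star}2\,\cI\Big(\frac{2x}{J_\star}\Big)$.
\item If $k=k_n\le n$ are integers with $k/n^{1/3}\to\infty$, then
\[
\P(\sL_n\ge k)=\binom nk\Big(\frac{e^2J_\star^3}{4k^2}\Big)^ke^{o(k)}.
\]
\end{enumerate}
\end{theorem}

Give $\cF$ the topology of locally uniform convergence on $[0,1)$. It is compact \cite[Lemma~2.2]{BS}, and hence metrized by the $L^1$ distance. Let $\mathsf{Far}_n(\eps)$ be the event that the polygonal path of some longest convex chain is at $L^1$ distance at least $\eps$ from every maximizer of $\bar J$.

\begin{theorem}[Limit curves at every length]\label{thm_curves}
Assume \eqref{H1} and \eqref{H2}. For every $\eps>0$ and every sequence of integers $0\le k_n\le n$,
\[
\limsup_{n\to\infty}\frac1{k_n\vee n^{1/3}}\log\P\big(\mathsf{Far}_n(\eps)\,\big|\,\sL_n\ge k_n\big)<0 .
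\]
\end{theorem}

For continuous and strictly positive $\fp$, the extreme cases $k_n=0$ and $k_n=n$ are contained in \cite[Theorems~1.2 and~1.3]{BS}, and the case $k=n$ of Theorem~\ref{thm_tail}(b) is \cite[Theorem~1.4]{BS}. The intermediate range answers the first question in Problem~7 of \cite[Section~1.5]{BS}, with the conditioning taken to be $\sL_n\ge k_n$. Theorem~\ref{thm_tail} reduces the upper-tail half of Problem~6 there to the computation of $\cI$.

\subsection{Related literature}
The functional $J_\fp$, the compact space $\cF$, and the concatenation of chains in tangency triangles come from \cite{AB,BS}. We do not use \eqref{BSlaw}, so our arguments also give a short new proof of it. The probability that uniform points are all in convex position was studied in \cite{B,BRSZ}.

For monotone chains, the variational formula is due to Deuschel and Zeitouni \cite{DZ95}, and upper tails were found in \cite{DZ99,S}. Dubach \cite{D} found growth exponents, up to logarithmic factors, for certain divergent densities. Calder \cite{C} and Ciech and Georgiou \cite{CG} treated lattice last-passage percolation with rates that jump along curves.

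Two further ideas are borrowed. Counting convex polygons by fixing alternate vertices is a device of P\'or and Valtr \cite{PV}, which we iterate in Proposition~\ref{prop_count}. Bounding affine length from above by finitely many circumscribed triangles is classical; see Ludwig \cite{L}.

\subsection{Ideas behind the proofs}
A rough density has no meaningful values on a single curve. For the lower bound we therefore average over the curves $\lambda f$ with $\lambda$ near $1$. Most of their small tangency triangles see an almost constant density.

For the upper bound, all chains close to a given $f$ pass through one fixed finite family of slightly enlarged tangency triangles. Near the graph of $f$, the density is at most a constant on each triangle plus a remainder $\fr$ with $\|\fr\|$ small. Compactness of $\cF$ then leaves finitely many cases, and this replaces the $n$-dependent discretization in \cite[Section~5]{BS}.

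The counterexamples use a thin band around a convex curve, with its mass concentrated on narrow vertical stripes. When the steps of a chain are at least as long as the period of the stripes, the chain benefits from the average density in the band. For much larger $n$ it feels the gaps, and the band is of little use. Infinitely many bands at widely separated scales make $\sL_n/n^{1/3}$ oscillate.

\subsection{Open problems}
We do not determine $\alpha$, which is conjectured in \cite{AB} to equal $3$. Nor do we determine $\cI$ or the lower tail. Our conditions are sharp for classes of densities, as in Corollary~\ref{cor_sharp}, but we have no necessary and sufficient condition for \eqref{law} to hold for one given density.

\subsection{Organization of the paper}
Section~\ref{sec_var} identifies $J_\star$, and Section~\ref{sec_inputs} collects estimates on strings and on the uniform model. Sections~\ref{sec_lower} and~\ref{sec_upper} contain the lower and upper bounds, which are combined in Section~\ref{sec_proofs}. The counterexamples and Corollary~\ref{cor_sharp} are in Section~\ref{sec_counter}.

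\section{Analysis of the variational formula}\label{sec_var}

We first note that $J_\star>0$. For any version $\fq$ and $f(x)=x^{1+\eps}$, Fubini's theorem gives $\sup J_\fq\ge\int_0^1J_\fq(\lambda f)\dd\lambda=\int_0^1J_\fp(\lambda f)\dd\lambda$. The last integral is positive when $\eps$ is small.

\begin{proposition}[The higher side of a jump counts]\label{prop_identify}
Under \eqref{H1}, $J_\star=\sup_\cF\bar J$.
\end{proposition}

The higher side of a jump may switch in a merely measurable way along a curve. The following lemma lets us move the curve to that side while keeping it convex.

\begin{lemma}[Convex perturbations]\label{lem_perturb}
Fix $f\in\cF$ and $b<1$, and let $\mu$ be the finite measure $f''(x)\one_{(0,b)}(x)\dd x$. For bounded Borel $\phi$, put $\psi_\phi(x)=\int(x-t)^+\phi(t)\,\mu(\mathrm dt)$. Then $V=\{\psi_\phi:\psi_\phi(1)=0\}$ is dense in $L^2(\mu)$. If $\psi_\phi\in V$ and $|h|\sup|\phi|\le1$, then $f+h\psi_\phi\in\cF$.
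\end{lemma}

\begin{proof}
Let $u\in L^2(\mu)$ be orthogonal to $V$, and put $W(t)=\int(x-t)^+u(x)\,\mu(\mathrm dx)$. By Fubini's theorem, $\int W\phi\dd\mu=0$ whenever $\int(1-t)\phi(t)\,\mu(\mathrm dt)=0$. Hence, for some constant $c$, we have $W(t)=c(1-t)$ almost everywhere on $D=\{t\in(0,b):f''(t)>0\}$. Both $W$ and $W'$ are absolutely continuous, and the derivative of such a function vanishes almost everywhere on each level set. Using this twice gives $uf''=W''=0$ almost everywhere on $D$. So $u=0$ in $L^2(\mu)$.

The distributional second derivative of $f$ is at least $\mu$, so $f+h\psi_\phi$ is convex. It has the same values as $f$ at $0$ and $1$ and the same slope at $0$. It therefore belongs to $\cF$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_identify}]
Since $\fp\wedge\bar\fp$ is a version of $\fp$, we have $J_\star\le\sup\bar J$. Conversely, fix a version $\fq$, a function $f\in\cF$ and $b<1$, and let $\mu$ be as above. By \eqref{H1}, for $\mu$-almost every $x$ there is a sign $\varsigma(x)$, measurable in $x$, such that $\fq(x,f(x)+h\varsigma(x))$ has essential limit $\bar\fp(x,f(x))$ as $h\searrow0$.

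Take $\psi=\psi_\phi\in V$. Then $(f+h\psi)''=(1+h\phi)f''$ almost everywhere on $(0,b)$. Fubini's theorem and Fatou's lemma give
\[
\sup_\cF J_\fq\ge\liminf_{\delta\searrow0}\frac1\delta\int_0^\delta J_\fq(f+h\psi)\dd h\ge\int_0^b\big[f''(x)\bar\fp(x,f(x))\big]^{1/3}\one\{\psi(x)\varsigma(x)>0\}\dd x .
\]
By Lemma~\ref{lem_perturb} we may let $\psi\to\varsigma$ $\mu$-almost everywhere. Applying Fatou's lemma again and sending $b\nearrow1$, we get $\sup J_\fq\ge\bar J(f)$.
\end{proof}

\section{Two-sided inputs}\label{sec_inputs}

\subsection{Cells and strings}
Consider a cell with finite exit slope and \emph{width} $u=x_\nB-x_\nA$. Let its entry and exit slopes differ from the slope of $\nA\nB$ by $\theta_1$ and $\theta_2$, and call $\theta=\theta_1+\theta_2$ its \emph{turn}. The lengths of its vertical sections form a tent function of $x$, whose maximum $h$ satisfies
\begin{equation}\label{cell}
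h=\frac{u\theta_1\theta_2}{\theta}\le\frac{u\theta}4,\qquad|\triangle|=\frac{uh}2\le\frac{u^2\theta}8 .
\end{equation}

Suppose $f\in\cF$ is not affine on an interval $I=[a,b]\subset(0,1)$. The \emph{tangency cell} $\triangle_f(I)$ has $\nA=(a,f(a))$, $\nB=(b,f(b))$, entry slope $f'(a+)$ and exit slope $f'(b-)$. Its closure contains the graph of $f$ over $I$. Tangency cells of $f$ over nonoverlapping intervals form a string. If $f''(x)$ exists and is positive, and $I\ni x$ shrinks to $x$, then $\theta_1$ and $\theta_2$ are both $\frac12f''(x)|I|+o(|I|)$. Hence
\begin{equation}\label{area}
|\triangle_f(I)|/|I|^3\to f''(x)/8 .
\end{equation}

A \emph{convex chain in a cell} is a finite subset of the cell that is in convex position together with $\nA$ and $\nB$. The slopes of its path lie strictly between the entry and exit slopes. So convex chains in the cells of a string can be \emph{concatenated}: their union is a convex chain in $\cT$.

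A subfamily of a string is a string. Thus $\Lambda_t(\nu+\nu')\le\Lambda_{2t}(\nu)+\Lambda_{2t}(\nu')$, and
\begin{equation}\label{quasi}
\|\nu+\nu'\|\le2\|\nu\|+2\|\nu'\| .
\end{equation}

\begin{lemma}[Two bounds on strings]\label{lem_envelope}
Let $\fr\ge0$ be integrable on $\cT$.
\begin{enumerate}
\item If $\fr(x,y)\le M_1(x)\wedge M_2(y)$ almost everywhere, with $M_1,M_2\ge0$ integrable on $[0,1]$, then $\|\fr\|\le2\big(\int M_1\int M_2\big)^{1/6}$.
\item If $\fr\le\sum_jc_j\one_{Q_j}$, with $c_j\ge0$ and axis-parallel rectangles $Q_j$, then $\|\fr\|\le7\sum_j(c_j|Q_j|)^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to bound $\sum_i(\int_{\triangle_i}\fr)^{1/3}$ for every string, and one cell may be discarded.

(a) Fix $S>0$. By \eqref{cell}, a cell of turn $\theta_i$ lying over an interval $I_i$ has mass at most $\theta_i|I_i|\int_{I_i}M_1$. The cells with exit slope at most $S$ have total turn at most $S$. By H\"older's inequality they contribute at most $(S\int M_1)^{1/3}$. The reflection $(x,y)\mapsto(1-y,1-x)$ preserves strings and inverts slopes, so the cells with entry slope at least $S$ contribute at most $(S^{-1}\int M_2)^{1/3}$. At most one cell remains. Now optimize over $S$.

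(b) Since the cube root is subadditive, it is enough to show $\sum_i|\triangle_i\cap Q|^{1/3}\le7|Q|^{1/3}$ for one rectangle $Q$. Let $S$ be the slope of its diagonal. By \eqref{cell} and H\"older's inequality, the cells inside $Q$ with exit slope at most $S$ contribute at most $|Q|^{1/3}$. By reflection, so do those with entry slope at least $S$. At most one other cell lies inside $Q$. The cells have disjoint projections on both axes, so at most four meet $Q$ without lying in it.
\end{proof}

Applied to $(\fp-K)^+$, part (a) shows that \eqref{envelopes} implies \eqref{H2}. Part (b), with squares of side $2^{-j}$ centered at $z_0$, does the same for point singularities.

\subsection{Counting convex chains}
For a finite measure $\nu$ on the interior of $\cT$, put $Z_0(\nu)=1$ and
\[
Z_k(\nu):=\frac1{k!}\,\nu^{\otimes k}\{\text{$k$-tuples of distinct points that form a convex chain}\}.
\]

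\begin{proposition}[Strings control the number of chains]\label{prop_count}
For every $B>\|\nu\|_\gamma$ there is $C<\infty$ such that $Z_k(\nu)\le C\big((8B)^k/k!\big)^{1/\gamma}$ for all $k$.
\end{proposition}

\begin{proof}
Let $\nP_1,\dots,\nP_j$ be a convex chain, with $\nP_0=(0,0)$ and $\nP_{j+1}=(1,1)$. For $0\le i\le j$, the points that can be inserted between $\nP_i$ and $\nP_{i+1}$ form a cell, which we call the $i$th \emph{ear}. Its entry slope is that of $\nP_{i-1}\nP_i$, or $0$ if $i=0$. Its exit slope is that of $\nP_{i+1}\nP_{i+2}$, or $\infty$ if $i=j$. The even ears form a string, and so do the odd ears.

Choose $t_0$ such that $\Lambda_t(\nu)\le Bt^\gamma$ for $t\ge t_0$. Suppose that $i>2\Lambda_{t_0}(\nu)$ and that the $i$th heaviest ear has mass $m>0$. Then $i/2\le\Lambda_{1/m}(\nu)$. This forces $1/m>t_0$, and so $m^\gamma\le2B/i$. The first $2\Lambda_{t_0}(\nu)$ masses are at most $\nu(\cT)$. Hence the product of the masses of any $r$ ears is at most $(D(2B)^r/r!)^{1/\gamma}$, where $D\ge1$ depends only on $\nu$, $\gamma$ and $B$.

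In a convex chain of size $k$, the points in even positions form a convex chain. The other $r=\lceil k/2\rceil$ points lie in its first $r$ ears, one in each. So $W_k:=k!\,Z_k(\nu)^\gamma$ satisfies
\[
W_k\le\binom krD(2B)^r\,W_{\lfloor k/2\rfloor}\le D\,2^k(2B)^{\lceil k/2\rceil}\,W_{\lfloor k/2\rfloor}.
\]
Iterating gives $W_k\le D^{1+\log_2k}(8B)^k$. The polynomial factor is absorbed by running the argument with a slightly smaller $B$.
\end{proof}

Let $\sL(t\nu)$ be the size of the longest convex chain in a Poisson process of intensity $t\nu$. By the first moment bound, for $B>\|\nu\|_\gamma$ we have
\begin{equation}\label{tail}
\P(\sL(t\nu)\ge k)\le t^kZ_k(\nu)\le C\big(8eBt^\gamma/k\big)^{k/\gamma}.
\end{equation}
If $\nu$ is the law of the samples, the same bound holds for $\sL_n$, with $t=n$. Since $(3k)!\le27^k(k!)^3$, we also have
\begin{equation}\label{Zbound}
(3k)!\,Z_k(\nu)\le C(24B)^{3k}\qquad\text{for }B>\|\nu\|.
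\end{equation}
We pass between the two models using monotonicity in the number of points. For $\delta\in(0,1)$ there is $c>0$ such that, for all $n$ and $k$,
\begin{equation}\label{depoisson}
\P\big(\sL((1-\delta)n\fp)\ge k\big)-e^{-cn}\le\P(\sL_n\ge k)\le\P\big(\sL((1+\delta)n\fp)\ge k\big)+e^{-cn}.
\end{equation}

\subsection{The uniform model}
We quote two facts. First, $\ell$ independent uniform points in a cell form a convex chain in it with probability $\ell!\,z_\ell$, where
\begin{equation}\label{zl}
z_\ell=\frac{2^\ell}{(\ell!)^2(\ell+1)!}\le\frac{54^\ell}{(3\ell)!};
\end{equation}
see \cite[Theorem~1]{BRSZ}. Second, for uniform samples and each $\eps>0$, Talagrand's inequality gives $\P(|\sL_n-\E\sL_n|\ge\eps n^{1/3})\le Ce^{-cn^{1/3}}$; see \cite[Proposition~3.6(d)]{BS}.

Let $\sU(s)$ be the size of the longest convex chain in a cell, for a uniform Poisson process of total mass $s^3$. By affine invariance its law does not depend on the cell. The second fact and the definition of $\alpha$ give
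\begin{equation}\label{conc}
\limsup_{s\to\infty}s^{-1}\log\P\big(|\sU(s)-\alpha s|\ge\eps s\big)<0 .
\end{equation}
The tangency triangle of the parabola $y=4x^2$ over an interval of length $s$ has area $s^3$. By concatenation,
\begin{equation}\label{super}
\text{$\sU(s+s')$ stochastically dominates the independent sum of $\sU(s)$ and $\sU(s')$.}
\end{equation}
Thus $s\mapsto-\log\P(\sU(s)\ge xs)$ is subadditive. It is also locally bounded on $(0,\infty)$, so the limit
\[
\cI(x):=-\lim_{s\to\infty}s^{-1}\log\P(\sU(s)\ge xs)
\]
exists and is finite. By \eqref{super}, $\cI$ is convex, hence continuous. By \eqref{conc}, it vanishes exactly on $(0,\alpha]$. It follows that $\cI(x)/x$ is strictly increasing on $[\alpha,\infty)$. With the notation $\cI_\tau(x):=\tau\cI(x/\tau)$, this says
\begin{equation}\label{strict}
\cI_{\tau'}(x)>\cI_\tau(x)\qquad\text{if $0<\tau'<\tau$ and $x\ge\alpha\tau$.}
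\end{equation}

\section{Lower bounds}\label{sec_lower}

In this section $\fp$ is an arbitrary density, and $J_\star$ may be infinite.

\begin{proposition}[Lower bounds]\label{prop_lower}
Let $0<\tau<J_\star/2$.
\begin{enumerate}
\item If $x<\alpha\tau$, then $\limsup_nn^{-1/3}\log\P(\sL_n<xn^{1/3})<0$.
\item If $x>0$, then $\liminf_nn^{-1/3}\log\P(\sL_n\ge xn^{1/3})\ge-\cI_\tau(x)$.
\item $\liminf_kk^3Z_k(\fp)^{1/k}\ge2e^3\tau^3$.
\end{enumerate}
\end{proposition}

Say that a cell $\triangle$ is \emph{$(m,\eps)$-full} if $\int_\triangle(m/|\triangle|-\fp)^+\le\eps m$. On such a cell, $\fp$ dominates the uniform measure of mass $m$, up to an error of mass $\eps m$.

\begin{lemma}[Packing]\label{lem_pack}
Let $0<\tau<J_\star/2$ and $\eps>0$. For all small enough $m>0$, there is a string of at least $\tau m^{-1/3}$ cells that are $(m,\eps)$-full.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of curves.} Let $\fq(x,y)=\fp(x,y)$ if $y$ is a Lebesgue point of $\fp(x,\cdot)$, and $\fq(x,y)=0$ otherwise. This is a version of $\fp$, so some $f\in\cF$ has $J_\fq(f)>2\tau$. Put $F(x)=\frac12[f''(x)\fq(x,f(x))]^{1/3}$, so that $\int F>\tau$.

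Since $F=0$ almost everywhere on $\{f=0\}$, we can choose $[a,b]\subset(0,1)$ with $f(a)>0$, and $K>1$, such that $F_0=(1-1/K)(F\wedge K)\one_{[a,b]}$ has integral greater than $\tau$. Approximate $F_0$ almost everywhere by step functions. Fatou's lemma yields a step function $\rho\ge0$ on $[a,b]$ with $\int\rho\one\{\rho<F\}>\tau$. Define
\[
G=\big\{(x,\lambda)\in[a,b]\times[1-\delta,1]:\ \lambda f''(x)\,\fp(x,\lambda f(x))>8\rho(x)^3>0\big\}.
\]
If $0<\rho(x)<F(x)$, then $f(x)$ is a Lebesgue point of $\fp(x,\cdot)$. The proportion of $\lambda\in[1-\delta,1]$ with $(x,\lambda)\in G$ then tends to $1$ as $\delta\searrow0$. So we can fix $\delta\in(0,1)$ such that
\begin{equation}\label{Gbig}
\frac1\delta\iint_G\rho(x)\dd x\dd\lambda>\tau .
\end{equation}

\emph{Step 2: most cells see a constant density.} Cut each step on which $\rho>0$ into intervals of length $m^{1/3}/\rho$. Discard the remainder, and the intervals on which $f$ is affine. For $x$ in a retained interval $I$, let $\triangle_m(x,\lambda)=\triangle_{\lambda f}(I)$. For an integrable function $g$ on $\R^2$, let $O_m[g](x,\lambda)$ be the average of $|g-g(x,\lambda f(x))|$ over this cell. Set $O_m[g]=0$ for all other $x$. We claim that
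\begin{equation}\label{osc}
\int_a^b\!\int_{1-\delta}^1O_m[g]\dd\lambda\dd x\le\frac3{f(a)}\int_{\R^2}|g| .
\end{equation}
Indeed, a uniform point of $\triangle_{\lambda f}(I)$ is $(X,\lambda Y)$, with $(X,Y)$ uniform in $\triangle_f(I)$. Here $Y\ge f(a)$, and $X$ has density at most $2/|I|$ on $I$. Therefore
\[
|I|\int_{1-\delta}^1\E|g(X,\lambda Y)|\dd\lambda\le\frac2{f(a)}\int_{I\times\R}|g| .
\]
Sum over $I$, and add $\iint|g(x,\lambda f(x))|\dd\lambda\dd x\le f(a)^{-1}\int|g|$. This proves \eqref{osc}.

The diameters of the cells tend to zero uniformly as $m\to0$. So the left side of \eqref{osc} tends to zero when $g$ is continuous with compact support. Such functions are dense in $L^1$, and $O_m$ is subadditive in $g$. By \eqref{osc}, $O_m[\fp]\to0$ in $L^1(\mathrm dx\dd\lambda)$.

\emph{Step 3: counting full cells.} By \eqref{area}, for almost every $(x,\lambda)\in G$ the cell $\triangle=\triangle_m(x,\lambda)$ is defined for small $m$, and
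\[
\frac m{|\triangle|}\to\frac{8\rho(x)^3}{\lambda f''(x)}\in\big(0,\ \fp(x,\lambda f(x))\big).
\]
The cell is $(m,\eps)$-full as soon as $m/|\triangle|\le\fp(x,\lambda f(x))$ and $O_m[\fp](x,\lambda)\le\eps m/|\triangle|$. By Step 2, the set $G_m$ of $(x,\lambda)\in G$ whose cell is full satisfies $|G\setminus G_m|\to0$. Thus \eqref{Gbig} holds for $G_m$ when $m$ is small, and some $\lambda$ has $\int\rho(x)\one_{G_m}(x,\lambda)\dd x>\tau$. Each retained interval contributes at most $m^{1/3}$ to this integral. So more than $\tau m^{-1/3}$ of these tangency cells of $\lambda f$ are full.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_lower}]
By \eqref{depoisson} and the continuity of $\cI$, it suffices to prove (a) and (b) for $\sL(t\fp)$ as $t\to\infty$. Fix $s,\eps>0$ and put $m=s^3/t$. For large $t$, Lemma~\ref{lem_pack} gives a string of $N=\lceil\tau t^{1/3}/s\rceil$ cells $\triangle_i$ that are $(m,\eps)$-full. Thin the process in $\triangle_i$ to intensity $t(\fp\wedge(m/|\triangle_i|))$, and let $X_i$ be the size of its longest convex chain in $\triangle_i$. The $X_i$ are independent, and $\sL(t\fp)\ge\sum_iX_i$. Adding an independent Poisson process of mass at most $\eps s^3$ makes the thinned process uniform of mass $s^3$. Hence, for all $y$,
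\[
\E X_i\ge\E\sU(s)-\eps s^3,\qquad\E X_i^2\le\E\sU(s)^2,\qquad\P(X_i\ge y)\ge\P(\sU(s)\ge y)-\eps s^3 .
\]

(a) Choose $s$ large and then $\eps$ small, so that $\E\sU(s)-\eps s^3>xs/\tau$. Since $X_i\ge0$, we have $\E e^{-\theta X_i}\le\exp(-\theta\E X_i+\theta^2\E X_i^2/2)$ for $\theta>0$. Markov's inequality with a small $\theta$ gives $\P(\sum_iX_i<Nxs/\tau)\le e^{-cN}$.

(b) Given $s$, choose $\eps$ so that $\P(X_i\ge xs/\tau)\ge\frac12\P(\sU(s)\ge xs/\tau)$. Then
\[
\P\big(\sL(t\fp)\ge xt^{1/3}\big)\ge\big[\tfrac12\P(\sU(s)\ge xs/\tau)\big]^N .
\]
Take logarithms, divide by $t^{1/3}$, and send first $t$ and then $s$ to infinity.

(c) Fix $\ell\ge1$ and let $\eps=z_\ell/(2\ell)$. For large $k$, put $N=\lceil k/\ell\rceil$ and $m=(\tau/N)^3$, and take a string of $N$ cells that are $(m,\eps)$-full. For $j\le\ell$, the convex chains of size $j$ in such a cell, listed from left to right, have $\fp^{\otimes j}$-measure at least $m^j(z_j-j\eps)\ge m^jz_\ell/2$. Place $\ell$ points in each of the first $N-1$ cells and the rest in the last. This gives $Z_k(\fp)\ge m^k(z_\ell/2)^N$, so
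\[
\liminf_{k\to\infty}k^3Z_k(\fp)^{1/k}\ge\tau^3\ell^3(z_\ell/2)^{1/\ell}.
\]
By Stirling's formula, the right side tends to $2e^3\tau^3$ as $\ell\to\infty$.
\end{proof}

\section{Upper bounds}\label{sec_upper}

Let $\cK\subset\cF$ be open or closed. A convex chain is \emph{carried by} $\cK$ if it lies on the graph of some member of $\cK$. This is a Borel condition, because $\cK$ is $\sigma$-compact, and it passes to subsets of the chain. Define $\sL_n(\cK)$, $\sL(t\fp;\cK)$ and $Z_k(\fp;\cK)$ by allowing only such chains. The comparison \eqref{depoisson} remains valid for them.

\begin{proposition}[Upper bounds]\label{prop_upper}
Assume \eqref{H2}. Let $\cK\subset\cF$ be closed, let $\tau\in(0,\infty)$, and suppose that $\bar J(f)<2\tau$ for every $f\in\cK$.
\begin{enumerate}
\item For every $x\ge\alpha\tau$ there is $x'<x$ such that
\[
\limsup_{n\to\infty}n^{-1/3}\log\P\big(\sL_n(\cK)\ge x'n^{1/3}\big)<-\cI_\tau(x).
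\]
\item $\limsup_kk^3Z_k(\fp;\cK)^{1/k}<2e^3\tau^3$.
\end{enumerate}
\end{proposition}

\begin{lemma}[Covering]\label{lem_cover}
Assume \eqref{H2}. Let $f\in\cF$, $\tau'>\bar J(f)/2$ and $\eps>0$. There exist an open neighborhood $\cV$ of $f$, a Borel set $R\subset\cT$, an integrable $\fr\ge0$ on $\cT$, disjoint intervals $I_1,\dots,I_N$, cells $\triangle_i\subset\R^2$ and numbers $c_i\ge0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\fr\|<\eps$ and $\sum_i(c_i|\triangle_i|)^{1/3}<\tau'$;
\item $\fp(x,y)\le\fr(x,y)+\sum_ic_i\one_{I_i}(x)$ almost everywhere on $R$;
\item every convex chain carried by $\cV$ lies in $R$, and its points over $I_i$ form a convex chain in $\triangle_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the constants.} Choose $K>0$ with $\|(\fp-K)^+\|<\eps/4$, and then $\xi>0$ with $2(3K\xi)^{1/6}<\eps/4$. Put
\[
w_\delta(x)=K\wedge\esssup_{|h|<\delta}\fp(x,f(x)+h),\qquad w(x)=K\wedge\bar\fp(x,f(x)).
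\]
Since $w_\delta\searrow w$, we can fix $\delta>0$ with $\int_0^1(w_\delta-w)<\xi$. Fix points $0<a<b<1$ at which $f$ is differentiable, with $K(a+1-b)<\xi$.

Take a partition $a=x_0<\dots<x_N=b$ into points of differentiability, and write $I_i=[x_{i-1},x_i)$ and $s_i=f'(x_i)$. Let $c_i$ be the average of $w$ over $I_i$. Let $c$ and $\kappa$ be the step functions with values $c_i$ and $(s_i-s_{i-1})/|I_i|$ on $I_i$. As the mesh tends to zero, $c\to w$ and $\kappa\to f''$ almost everywhere. Also $(c\kappa)^{1/3}$ is bounded in $L^3$, because $\int c\kappa\le Kf'(b)$. So $\int_a^b(c\kappa)^{1/3}\to\int_a^b(wf'')^{1/3}\le\bar J(f)$. We fix a partition for which
\begin{equation}\label{partition}
\int_a^b|w-c|<\xi,\qquad\sum_i\big(c_i(s_i-s_{i-1})|I_i|^2\big)^{1/3}=\int_a^b(c\kappa)^{1/3}<2\tau' .
\end{equation}

\emph{Step 2: the remainder.} Let $R$ consist of the $(x,y)\in\cT$ with $x\notin[a,b)$ or $|y-f(x)|<\delta$. Let $M=(w_\delta-c)^+$ on $[a,b)$ and $M=K$ elsewhere. On $\cT$, put $\fr(x,y)=M(x)+(\fp(x,y)-K)^+$. Then (ii) holds. Since $M\le K$ and $\int_0^1M<3\xi$, Lemma~\ref{lem_envelope}(a) and \eqref{quasi} give $\|\fr\|<\eps$.

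\emph{Step 3: the cells.} For $\eta>0$, let $\triangle_i$ be the cell with entry slope $s_{i-1}-2\eta$, exit slope $s_i+2\eta$, and
\[
\nA_i=(x_{i-1},f(x_{i-1}))-\eta\,(1,s_{i-1}-\eta),\qquad\nB_i=(x_i,f(x_i))+\eta\,(1,s_i+\eta).
\]
By \eqref{cell}, $|\triangle_i|\le\frac18(|I_i|+2\eta)^2(s_i-s_{i-1}+4\eta)$. By \eqref{partition}, we can fix $\eta$ so that (i) holds.

If $g\to f$ in $\cF$, then convexity implies that both one-sided derivatives of $g$ at $x_i$ tend to $s_i$. So $f$ has an open neighborhood $\cV$ such that every $g\in\cV$ satisfies $|g-f|<\delta$ on $[a,b]$ and, for all $i$,
\[
s_{i-1}-2\eta<\operatorname{slope}\big(\nA_i,(x_{i-1},g(x_{i-1}))\big)<g'(x_{i-1}+),
\]
\[
g'(x_i-)<\operatorname{slope}\big((x_i,g(x_i)),\nB_i\big)<s_i+2\eta .
\]
Extend the graph of $g$ over $[x_{i-1},x_i]$ by segments to $\nA_i$ and $\nB_i$. The result is a convex arc with corners at $x_{i-1}$ and $x_i$, and it lies in $\triangle_i$ apart from its endpoints. Because of the corners, adding $\nA_i$ and $\nB_i$ to a convex chain on the graph of $g$ over $I_i$ creates no collinear triple. This proves (iii).
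\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_upper}]
Both conclusions are preserved under finite unions, and $\cK$ is compact. So it suffices to prove each of them with $\cK$ replaced by some neighborhood of a given $f\in\cK$. Fix $\tau'\in(\bar J(f)/2,\tau)$. Apply Lemma~\ref{lem_cover} with an $\eps$ to be chosen, and write $\tau_i=(c_i|\triangle_i|)^{1/3}$.

(a) By (ii), the Poisson process of intensity $t\fp\one_R$ can be realized inside the union of independent processes of intensities $t\fr$ and $tc_i\one_{I_i\times\R}$, $1\le i\le N$. By (iii), a chain carried by $\cV$ splits into a convex chain from the first process and, for each $i$, a convex chain in $\triangle_i$ from the $i$th of the others. So $\sL(t\fp;\cV)$ is stochastically dominated by the independent sum of $\sL(t\fr)$ and the variables $\sU(\tau_it^{1/3})$.

By \eqref{strict} there is $\delta\in(0,x/2)$, not depending on $\eps$, with $\cI_{\tau'}(x-2\delta)>\cI_\tau(x)$. For $\eps<\delta/(8e)$, property (i) together with \eqref{super} and \eqref{tail} gives
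\[
\P\big(\sL(t\fp;\cV)\ge(x-\delta)t^{1/3}\big)\le\P\big(\sU(\tau't^{1/3})\ge(x-2\delta)t^{1/3}\big)+C(8e\eps/\delta)^{3\delta t^{1/3}}.
\]
If $\eps$ is small, both terms decay exponentially in $t^{1/3}$ at a rate greater than $\cI_\tau(x)$. By \eqref{depoisson}, the conclusion holds with $x'=x-\delta/2$.

(b) Insert (ii) into the integral defining $Z_k(\fp;\cV)$, expand the product, and split the chain in the same way. This gives
\[
Z_k(\fp;\cV)\le\sum_{k_0+\dots+k_N=k}Z_{k_0}(\fr)\prod_{i=1}^N\tau_i^{3k_i}z_{k_i}.
\]
By \eqref{Zbound}, \eqref{zl} and the multinomial theorem, the right side is at most $C(24\eps+54^{1/3}\tau')^{3k}/(3k)!$. Choose $\eps$ with $24\eps+54^{1/3}\tau'<54^{1/3}\tau$, and apply Stirling's formula.
\end{proof}

\section{Proofs of the limit theorems}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_order}]
The upper bound follows from \eqref{tail} and the Borel--Cantelli lemma, since $8e<22$. For the lower bound, suppose $\|\nu\|_\gamma>0$. Take a string of $\Lambda_n(\nu)$ cells of mass at least $1/n$. By concatenation, $\sL_n$ is at least the number of occupied cells. Each cell is occupied with probability at least $1-e^{-1}>\frac12$, and these events are pairwise negatively correlated. Along a sequence with $n^{-\gamma}\Lambda_n(\nu)\to\|\nu\|_\gamma$, Chebyshev's inequality gives $\P(\sL_n\ge\Lambda_n(\nu)/2)\to1$. So almost surely this event occurs infinitely often along the sequence.
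\end{proof}

From now on write $\sigma=J_\star/2$.

\begin{proof}[Proof of Theorem~\ref{thm_lln}]
Part (a) follows from Proposition~\ref{prop_lower}(a) and the Borel--Cantelli lemma.

Assume \eqref{H1} and \eqref{H2}. Since $\fp\le K+(\fp-K)^+$, Lemma~\ref{lem_envelope} and \eqref{quasi} give $\|\fp\|<\infty$. So $\sigma<\infty$, by part (a) and Theorem~\ref{thm_order}. By Section~\ref{sec_var}, $\sup\bar J=2\sigma>0$. This supremum is attained. Otherwise Proposition~\ref{prop_upper}(b), with $\cK=\cF$ and $\tau=\sigma$, would contradict Proposition~\ref{prop_lower}(c).

For $\tau>\sigma$, apply Proposition~\ref{prop_upper}(a) with $\cK=\cF$ and $x=\alpha\tau$. It shows that $\P(\sL_n\ge\alpha\tau n^{1/3})$ is summable, which completes the proof of almost sure convergence. By \eqref{tail}, every moment of $\sL_n/n^{1/3}$ is bounded in $n$. Convergence in $L^r$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tail}]
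(a) For the lower bound, let $\tau\nearrow\sigma$ in Proposition~\ref{prop_lower}(b). The upper bound is trivial if $x\le\alpha\sigma$. Otherwise let $\tau\searrow\sigma$ in Proposition~\ref{prop_upper}(a), with $\cK=\cF$.

(b) In the same way, Propositions~\ref{prop_lower}(c) and~\ref{prop_upper}(b) give $k^3Z_k(\fp)^{1/k}\to2e^3\sigma^3$. The number $X$ of convex chains of size $k$ in the sample therefore satisfies
\[
\E X=\binom nkk!\,Z_k(\fp)=\binom nk\Big(\frac{e^2J_\star^3}{4k^2}\Big)^ke^{o(k)}.
\]
This is the upper bound. For the lower bound, consider two $k$-subsets of the sample, where the second has $j$ points outside the first. If the second is a convex chain, then so are these $j$ points, and they are independent of the first. We have $\binom kj\le e^{\delta k}\delta^{-j}$ for every $\delta>0$, and $Z_j(\fp)\le C^{j+1}/(3j)!$ by \eqref{Zbound}. Hence
\[
\frac{\E X^2}{\E X}\le\sum_{j=0}^k\binom kjn^jZ_j(\fp)\le C\exp\big(\delta k+(Cn/\delta)^{1/3}\big).
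\]
Since $n^{1/3}=o(k)$ and $\delta$ is arbitrary, $\P(X>0)\ge(\E X)^2/\E X^2\ge e^{-o(k)}\E X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_curves}]
Let $\cK$ be the closed set of functions at distance at least $\eps$ from every maximizer. Then $\bar J<2\sigma$ on $\cK$, so Proposition~\ref{prop_upper} applies with $\tau=\sigma$. On $\mathsf{Far}_n(\eps)$ we have $\sL_n(\cK)=\sL_n$. Passing to a subsequence, we may assume $k_n/n^{1/3}\to x\in[0,\infty]$.

If $x=\infty$, use $\P(\sL_n(\cK)\ge k)\le\binom nkk!\,Z_k(\fp;\cK)$ with $k=k_n$. By Proposition~\ref{prop_upper}(b) and Theorem~\ref{thm_tail}(b), this is at most $e^{-ck}\P(\sL_n\ge k)$ for some $c>0$ and all large $n$.

If $\alpha\sigma<x<\infty$, compare Proposition~\ref{prop_upper}(a) with Theorem~\ref{thm_tail}(a), using the continuity of $\cI$.

If $x\le\alpha\sigma$, then $\P(\sL_n\ge k_n)=e^{-o(n^{1/3})}$ by Theorem~\ref{thm_tail}(a). Let $x'<\alpha\sigma$ be given by Proposition~\ref{prop_upper}(a) at the point $\alpha\sigma$. On $\mathsf{Far}_n(\eps)$, either $\sL_n(\cK)\ge x'n^{1/3}$ or $\sL_n<x'n^{1/3}$. By Propositions~\ref{prop_upper}(a) and~\ref{prop_lower}(a), both events have probability at most $e^{-cn^{1/3}}$ for large $n$.
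\end{proof}

\section{Counterexamples and sharpness}\label{sec_counter}

For $q>1$ and a function $u$ on $\R^d$, $d\in\{1,2\}$, write
\[
[u]_q^q=\iint\frac{|u(z)-u(z')|^q}{|z-z'|^{d+1}}\dd z\dd z' .
\]
This is the seminorm of $W^{1/q,q}$. We use three elementary facts about it.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item For every $B>0$ there are smooth, compactly supported $\zeta\colon\R\to[0,1]$, equal to $1$ on $[-B,B]$, with $[\zeta]_q$ arbitrarily small. Indeed, $[\cdot]_q$ is dilation invariant on $\R$. So the dilates $\zeta_0(2^i\,\cdot)$ of a bump equal to $1$ near $0$ tend weakly to zero in the reflexive space $W^{1/q,q}(\R)$. By Mazur's lemma a convex combination of them has small norm, and we dilate it.
\item If $u\colon\R\to[0,C]$ is $Ck$-Lipschitz and supported in $[0,1]$, then
\[
[u]_q^q\le4C^q\int_0^\infty(1\wedge kh)^qh^{-2}\dd h=O(k).
\]
\item $[u(x)v(y)]_q^q\le2^q\big([u]_q^q\int|v|^q+[v]_q^q\int|u|^q\big)$. To see this, change one factor at a time and use $\int_\R(h^2+t^2)^{-3/2}\dd t=2/h^2$.
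\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm_counter}(a)]
\emph{Step 1: disjoint bands.} Since $E$ is not negligible, there are $f\in\cF$, numbers $0<a<b<1$ with $f(a)>0$, a constant $B>1$, and a compact $H\subset(a,b)$ with $|H|>0$, such that
\[
(x,f(x))\in E\quad\text{and}\quad1/B<f''(x)<B\qquad\text{for all }x\in H .
\]
Every member of $\cF$ is nondecreasing and $S$-Lipschitz on $[0,b]$, where $S=1/(1-b)$. For $j\ge1$ put
\[
f_j=(1-2^{-j})f,\qquad d_j=2^{-j-3}f(a),\qquad V_j=\{(x,y):a\le x\le b,\ |y-f_j(x)|<d_j\}.
\]
The bands $V_j$ are disjoint subsets of $\cT$.

Call an interval $I=[i/k,(i+1)/k]$ \emph{$k$-good} if it meets $H$ and $1/(8Bk^3)\le|\triangle_f(I)|\le B/(8k^3)$. By \eqref{area}, each point of $H$ lies in a $k$-good interval for all large $k$. So for large $k$ there are at least $|H|k/2$ good intervals, all inside $[a,b]$.

\emph{Step 2: stripes.} Fix $\eta\in(0,1)$. Let $\beta\ge0$ be smooth and supported in $[\frac13,\frac23]$, with $\int\beta=1$ and $\int\sqrt\beta\le\eta$. Any sufficiently narrow bump will do. Let $\zeta_j$ be cutoffs as in (S1), supported in $[-R_j,R_j]$ say, and let $k_j\to\infty$ be large integers. Both will be chosen in Steps 4 and 5. Define
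\[
u_j(x)=\sum_{i:\ [i/k_j,(i+1)/k_j]\text{ is $k_j$-good}}\beta(k_jx-i),\qquad\fr_j(x,y)=u_j(x)\,\zeta_j\big(k_j^2(y-f_j(x))\big).
\]
On $\cT$, put
\[
\fq_j=\eta^2+\fr_1+\dots+\fr_j,\qquad\fq=\eta^2+\sum_{j\ge1}\fr_j,\qquad Z=\int_\cT\fq,\qquad\fp=\fq/Z .
\]
We require
\begin{equation}\label{inband}
R_j/k_j^2+S/k_j<d_j ,
\end{equation}
so that $\fr_j$ is supported in $V_j$. Then $\eta^2\le\fq\le\eta^2+\max\beta$. Each $\fr_j$ is Lipschitz, and the supports accumulate only on $\{(x,f(x)):x\in H\}\subset E$. So $\fq$ is continuous at every point of $\cT\setminus E$.

\emph{Step 3: strings are long, but $J$ is small.} Let $I$ be $k_j$-good. The cell $\triangle_{f_j}(I)$ has area between $1/(16Bk_j^3)$ and $B/(8k_j^3)$. By \eqref{cell}, its longest vertical section has length $h\in[1/(8Bk_j^2),B/(4k_j^2)]$. So the cutoff in $\fr_j$ equals $1$ on the cell. The sections over the middle third of $I$ have length at least $h/3$. Hence the cell has $\fr_j$-mass at least $h/(3k_j)\ge1/(24Bk_j^3)$. These cells form a string, and so
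\begin{equation}\label{long}
\|\fq\|\ge c_0:=\tfrac12|H|(24B)^{-1/3}.
\end{equation}
The constant $c_0$ does not depend on $\eta$.

Now let $g\in\cF$. If its graph meets the support of $\fr_j$ over a $k_j$-good interval $I$, then by \eqref{inband} it stays in $V_j$ over all of $I$. Also $\int_I\sqrt{u_j}\le\eta|I|$. The bands are disjoint, so
\[
\sum_j\int_a^b\sqrt{\fr_j(x,g(x))}\dd x\le\eta\sum_j\big|\{x:(x,g(x))\in V_j\}\big|\le\eta .
\]
Since $\int_a^bg''\le S$, H\"older's inequality gives $J_{\sum_j\fr_j}(g)\le S^{1/3}\eta^{2/3}$. Since $\int_0^1(1-x)g''(x)\dd x\le1$, it also gives $\int_0^1(g'')^{1/3}\le2$. Therefore
\begin{equation}\label{small}
\sup_\cF J_{\fq_j}\le\kappa:=(2+S^{1/3})\eta^{2/3}\qquad\text{for all }j\ge0 .
\end{equation}

\emph{Step 4: Sobolev regularity.} Let $q_j=1+1/j$. Extend $f_j$ from $[a,b]$ to an $S$-Lipschitz function on $\R$. The shear $(x,y)\mapsto(x,y-f_j(x))$ preserves area and is bi-Lipschitz, with constant depending only on $S$. By (S2) and (S3), for fixed $j$ and $\zeta_j$,
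\[
[\fr_j]_{q_j}^{q_j}\le C[\zeta_j]_{q_j}^{q_j}+O(k_j\cdot k_j^{-2})\qquad\text{as }k_j\to\infty,
\]
where $C$ depends only on $S$ and $\beta$. By (S1) we can choose $\zeta_j$ so that $[\fr_j]_{q_j}^{q_j}\le2^{-j}$ for all large $k_j$, and we require $k_j$ to be that large.

Fix $q>1$. Whenever $q_j\le q$, we have $[\fr_j]_q^q\le(\max\beta)^q2^{-j}$. The finitely many other $\fr_j$ are Lipschitz with compact support. So $\sum_j[\fr_j]_q<\infty$, and $\fq\in W^{1/q,q}$. If $q\ge1$ and $sq<1$, choose $q'\in(q,1/s)$. On a bounded domain, H\"older's inequality gives $W^{1/q',q'}\subset W^{s,q}$. Thus $\fq$ lies in all the stated spaces.

\emph{Step 5: separation of scales.} We choose times $t_1<t_2<\cdots$ and the integers $k_j$ alternately. Suppose $\fq_{j-1}$ has been defined. It is continuous, so Theorem~\ref{thm_lln}(b) applies to it after normalization. By \eqref{small}, we can choose $t_j\ge j$, larger than all earlier times, with
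\[
\P\big(\sL(t_j\fq_{j-1})>\alpha\kappa t_j^{1/3}\big)\le2^{-j}.
\]
Since $\int\fr_j=O(k_j^{-2})$, we can then choose $k_j\ge j$ so large that all earlier requirements hold and $t_j\int\fr_j\le2^{-j}$.

A Poisson process of intensity $t_j(\fq-\fq_{j-1})$ is now empty with probability at least $1-2^{1-j}$. So $\P(\sL(t_j\fq)>\alpha\kappa t_j^{1/3})\to0$. By \eqref{depoisson}, the same holds for $\sL_n$ with $n=\lfloor Zt_j/2\rfloor$. Together with \eqref{long} and Theorem~\ref{thm_order}, this shows that almost surely
\[
\liminf_{n\to\infty}\frac{\sL_n}{n^{1/3}}\le2\alpha\kappa Z^{-1/3},\qquad\limsup_{n\to\infty}\frac{\sL_n}{n^{1/3}}\ge\frac{c_0}2Z^{-1/3}.
\]
It remains to take $\eta$ so small that $4A\alpha\kappa<c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}(b)]
Repeat the construction with $E=\cT$, omitting Step 4. In the $j$th band use a bump $\beta_j$ with $\int\beta_j=j$, supported in a subinterval of $[\frac13,\frac23]$ of length at most $2^{-j}\eta^2/j$. Then $\int\sqrt{\beta_j}\le\eta$, so \eqref{small} and Step 5 are unchanged. In particular $\fq$ is integrable and the $\liminf$ is finite. The lower bound on the masses in Step 3 is multiplied by $j$. So $\|\fq\|=\infty$, and the $\limsup$ is infinite.

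Finally, $|\{u_j>0\}|\le2^{-j}$. By the Borel--Cantelli lemma, on almost every vertical line only finitely many $\fr_j$ are nonzero. This gives \eqref{H1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sharp}]
(a) The extension of $\fp$ by zero has bounded variation on $\R^2$. By the slicing theorem \cite[Section~3.11]{AFP}, the essential variation of $\fp(x,\cdot)$ is an integrable function of $x$. Where it is finite, one-sided essential limits exist at every $y$, which gives \eqref{H1}. The variation also bounds $\esssup_y\fp(x,y)$. The same argument applies with the coordinates exchanged, so \eqref{envelopes} holds, and hence \eqref{H2}.

(b) Let $sq>1$. The density is the restriction of some $u\in W^{s,q}(\R^2)$ \cite[Theorem~5.4]{DPV}. The norms in $W^{s,q}(\R)$ of its vertical sections are $q$-integrable in $x$, and likewise for its horizontal sections \cite[Section~2.5.13]{T}. Moreover, $W^{s,q}(\R)$ embeds in the bounded continuous functions \cite[Theorem~8.2]{DPV}. So \eqref{H1} and \eqref{envelopes} hold. If $sq\le1$, apply Theorem~\ref{thm_counter}(a) with $E=\cT$.

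(c) If $E$ is negligible, such a density satisfies \eqref{H1} and \eqref{H2}. Otherwise apply Theorem~\ref{thm_counter}(a).
\end{proof}

\end{document}
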